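\documentclass{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Zsv}{\mathcal{Z}^{\mathrm{sv}}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sv}{sv}
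\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\res}{res}

\title[Single-valued beta functions]{Single-valued beta functions and a no-$\pi$ theorem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the beta function of any local perturbation of free massless fields in two dimensions has single-valued multiple zeta values as coefficients, at every loop order, when it is computed by analytic renormalisation. The same holds for the two-point functions of four-fermion models. This is a two-dimensional `no-$\pi$ theorem' which is valid in all weights.

We then compare renormalisation in the plane with renormalisation on the line. Graph by graph, the two answers are the single-valued period and the ordinary period of the same motivic period. The relation $\beta^{\mathrm{het}}=\sv(\beta^{\mathrm{open}})$ between heterotic and open string sigma models, conjectured by Fan, Fotopoulos, Stieberger and Taylor, follows to all orders.
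\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three vertices}
Place three interaction vertices $x_1<x_2<x_3$ on a line, write $x_{ij}=x_i-x_j$, and suppose that the propagators between them combine to give
\[
\frac{\log^m(x_{21}/x_{31})}{x_{32}\,x_{31}}\qquad (m\geq1)\ .
\]
This function fails to be locally integrable only where all three vertices collide. The divergence is logarithmic, and its coefficient is found by setting $x_1=0$ and $x_3=1$:
\begin{equation}\label{introreal}
\int_0^1\frac{\log^m x}{1-x}\,dx=(-1)^m\,m!\,\zeta(m+1)\ .
\end{equation}
Now let the vertices move in the complex plane. Replace $\log x$ by $\log|z|^2$, and replace the ordering by the chiral fermion propagators $1/(\bar z_{21}\bar z_{32})$. The coefficient of the divergence becomes, after averaging over the argument of $z$,
\begin{equation}\label{introcomplex}
\begin{split}
\frac1\pi\int_\CC\frac{\log^m|z|^2}{\bar z\,|1-z|^2}\,d^2z&=\int_0^1\frac{\log^m t}{1-t}\,dt+\int_1^\infty\frac{\log^m t}{t(t-1)}\,dt\\
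&=\big(1+(-1)^m\big)\,m!\,\zeta(m+1)\ .
\end{split}
\end{equation}
Between \eqref{introreal} and \eqref{introcomplex}, even zeta values have been removed and odd ones doubled. This is the effect of the single-valued map \cite{Br}.

A beta function is a sum of such coefficients. A typical graph, however, also diverges when only some of its vertices collide, and it has poles of higher order. Its contribution then depends on how the subdivergences are subtracted, and so does the class of numbers which appear. In minimal subtraction, for instance, the five-loop anomalous dimensions of the two-dimensional Gross--Neveu and $O(N)$ sigma models contain $\zeta(4)$ \cite{KSV}. We shall exhibit a scheme in which the pattern of the example holds for all graphs.

\subsection{Massless theories in the plane}
Let $\HH$ be the $\QQ$-algebra of motivic multiple zeta values, and $\HH_{\leq k}$ its part of weight at most $k$. It has two homomorphisms $\per,\sv:\HH\to\RR$, the period and the single-valued period \cite{Br}. Put $\Zsv=\sv(\HH)$ and $\Zsv_{\leq k}=\sv(\HH_{\leq k})$. One has $\sv\zeta^\mm(2)=0$, and $\Zsv_{\leq10}$ is spanned by products of odd zeta values.

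A massless Feynman amplitude in the plane is a polynomial with rational coefficients in the functions $z_{ij}^{\pm1}$, $\bar z_{ij}^{\pm1}$ and $\log|z_{ij}|^2$. We extend it to a distribution by Speer's analytic renormalisation \cite{Sp}, with one parameter for each pair of adjacent vertices. The failure of this extension to commute with dilations is described by a number $\res(f)$ for each amplitude $f$, its residue (\S\ref{sect:ren}). The coefficients of beta functions are rational linear combinations of residues.

\begin{theorem}\label{thmA}
If $f$ is an amplitude in the plane with $n$ vertices and of degree at most $m$ in the logarithms, then
\[
\res(f)\in\Zsv_{\leq n+m-2}\ .
\]
Hence, in this scheme, the beta function and the anomalous dimension matrices of every local perturbation of free massless bosons and fermions in two dimensions have coefficients in $\Zsv$. For a four-fermion interaction, the $L$-loop beta function has weight at most $L-1$.
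\end{theorem}

This covers the Gross--Neveu and Thirring models, and nonlinear sigma models with or without fermions. The ring and the bound $n+m-2$ are optimal (Example \ref{ex:primitive}). There is a companion statement for correlators.

\begin{theorem}\label{thmB}
In a massless four-fermion model, the term of order $n$ in the two-point function of any two Wick monomials, at separation $z\neq0$, is a monomial in $z^{\pm1},\bar z^{\pm1}$ times a polynomial in $\log|z|^2$ and the couplings, with coefficients in $\Zsv_{\leq n}$.
\end{theorem}

The question whether even zeta values can be removed by a choice of scheme comes from four dimensions, where it is known as the no-$\pi$ conjecture \cite{JM,BC}. There the evidence comes from computations at finite order, which show exceptions from weight twelve \cite{VKKL}. Gracey \cite{Gr} proposed two-dimensional sigma models as a further test case. In two dimensions, Nikolov \cite{N2} outlined an argument that beta functions can be expressed in multiple zeta values, with no restriction on which ones occur.

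\subsection{Open and heterotic sigma models}
An open string couples to a gauge field through a path-ordered exponential on the boundary of its world-sheet. A heterotic string couples to it through chiral fermions in the bulk. The single-trace graphs of the two theories correspond as in \eqref{introreal} and \eqref{introcomplex}: a polynomial $f$ in the $z_{ij}^{\pm1}$ and the logarithms gives amplitudes $f^\RR$ on the line and $f^\CC$ in the plane (Definition \ref{def:chiral}).

\begin{theorem}\label{thmC}
For every such $f$, with $n$ vertices and of degree at most $m$ in the logarithms, there is an element $\res^\mm(f)\in\HH_{\leq n+m-2}$ such that
\[
\res(f^\RR)=\per\,\res^\mm(f)\qquad\text{and}\qquad\res(f^\CC)=\sv\,\res^\mm(f)\ .
\]
Hence there is a series $\beta^\mm$ with coefficients in $\HH$ such that, to all loop orders,
\[
\beta^{\mathrm{open}}=\per\,\beta^\mm\qquad\text{and}\qquad\beta^{\mathrm{het}}=\sv\,\beta^\mm\ ,
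\]
where $\beta^{\mathrm{het}}$ is the single-trace part of the heterotic beta function.
\end{theorem}

This was conjectured by Fan, Fotopoulos, Stieberger and Taylor \cite[\S4.2]{FFST}, who pointed out that it requires a regularisation compatible with $\sv$. They checked representative graphs at three and four loops, as did Fan \cite{Fan}. The passage through $\HH$ is needed because $\sv$ is not known to be well defined on real multiple zeta values. We do not claim that $\beta^\mm$ is unique.

The corresponding relation for scattering amplitudes, proposed in \cite{ST}, is a theorem of Brown and Dupont \cite{BD2}; see \cite{SS,VZ} for other approaches. Their result is our arithmetic input. It concerns logarithmic forms integrated over a whole moduli space, whereas a residue is defined by a recursion involving distributions, arbitrary test functions and poles of any order. We connect the two by evaluating the renormalisation group equation on the function
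\[
\prod_i|z_i|^{2a_i}|1-z_i|^{2b_i}\ .
\]
Every term then becomes a string integral with three additional marked points, and the equation can be solved for the residue. This plays the role of infrared rearrangement \cite{Vl} in momentum space.

\subsection{Contents}
Amplitudes are defined in \S\ref{sect:amp} and renormalised in \S\ref{sect:ren}. The facts we need about Koba--Nielsen integrals are established in \S\ref{sect:KN}, and applied to residues in \S\ref{sect:res}. We return to field theory in \S\ref{sect:beta}, which completes the proofs of Theorems \ref{thmA} and \ref{thmC} and states the limits of their scope. Theorem \ref{thmB} is proved in \S\ref{sect:two}.

\section{Amplitudes on the line and in the plane}\label{sect:amp}

\subsection{Notation}
We treat $\KK=\RR$ and $\KK=\CC$ together by setting
\[
\begin{array}{llll}
\KK=\RR:&\|z\|=|z|\ ,& d\mu=dz\ ,&\theta(z)=\mathbf 1_{z>0}\ ,\\[2pt]
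\KK=\CC:&\|z\|=|z|^2\ ,& d\mu=\pi^{-1}\,d\mathrm{Re}(z)\,d\mathrm{Im}(z)\ ,&\theta(z)=1/\bar z\ .
\end{array}
\]
In both cases we have, for $z\neq0$ and $\partial=\partial/\partial z$,
\begin{equation}\label{rules}
\partial\log\|z\|=\frac1z\ ,\qquad\partial\|z\|^a=\frac az\,\|z\|^a\ ,\qquad\partial\theta=0\ .
\end{equation}
When $\KK=\RR$, everything that refers to conjugate variables is to be omitted.

\begin{definition}
Let $\Gamma$ be a simple graph on a set $S$ of $n$ vertices. Write $z_{ij}=z_i-z_j$ and $\ell_{ij}=\log\|z_{ij}\|$. Let $\Or_\Gamma$ be the $\QQ$-algebra of functions of distinct points $(z_i)\in\KK^S$ generated by $z_{ij},\bar z_{ij}$ for all $i,j$, and by $z_{ij}^{-1}$, $\theta(z_{ij})$, $\ell_{ij}$ for adjacent $i,j$. Its elements are called \emph{amplitudes}, and products of generators are called \emph{monomials}.
\end{definition}

The $\ell_{ij}$ are algebraically independent over the rational functions on each connected component, so an amplitude has a degree in the logarithms. The algebra $\Or_\Gamma$ is also graded by the degree $(p,q)$ in $z$ and $\bar z$, where logarithms and step functions count as zero. We call the degree $(1-n,1-n)$ \emph{critical}.

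\begin{definition}\label{def:chiral}
The graph $\Gamma$ is \emph{ordered} if $S=\{1,\dots,n\}$ and consecutive vertices are adjacent. A \emph{chiral amplitude} on such a graph is a polynomial $f$ over $\QQ$ in the generators $z_{ij}$, $z_{ij}^{-1}$, $\ell_{ij}$. For either field $\KK$ it defines an amplitude
\[
f^\KK=f\cdot\theta(z_{21})\,\theta(z_{32})\cdots\theta(z_{n,n-1})\ .
\]
\end{definition}

\subsection{Expansion along a diagonal}\label{sect:exp}
Let $I\subset S$ with $|I|\geq2$. Let $\Gamma_I$ be the induced subgraph, and let $\Gamma/I$ be the simple graph obtained by collapsing $I$ to one vertex. We give this vertex the position $w=|I|^{-1}\sum_{i\in I}z_i$. Let $u$ denote a basis of the $\QQ$-span of the $z_{ij}$ for $i,j\in I$, together with its conjugate. Then $u$, $w$ and the $z_j$ for $j\notin I$ are coordinates on $\KK^S$. We write the Taylor expansion of a function $\varphi$ at $u=0$ as
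\[
\varphi\sim\sum_\kappa u^\kappa\,\varphi_{I,\kappa}\ .
\]
A monomial factorises as $f=f_I\,g$, where $f_I\in\Or_{\Gamma_I}$ collects the generators with both indices in $I$. The Taylor coefficients $g_{I,\kappa}$ of the other factor lie in $\Or_{\Gamma/I}$, and their degree in the logarithms is at most that of $g$. The formal sum $\sum_\kappa f_Iu^\kappa\otimes g_{I,\kappa}$ is the asymptotic expansion of $f$ as $u$ is scaled to zero. It depends only on the function $f$, and extends to a homomorphism on $\Or_\Gamma$.

\section{Analytic renormalisation and residues}\label{sect:ren}

This section follows Speer \cite{Sp} and Nikolov \cite{N1}; see also \cite{NST,DZ}. We include proofs because we need the exact form of the recursion for residues.

\subsection{Speer's evaluator}
Consider a germ $G/Q$ at the origin in finitely many variables $s_e$, where $G$ is holomorphic and $Q$ is a product of non-zero linear forms over $\QQ$. Choose an ordering of the variables, expand $G/Q$ in the region $|s_{e_1}|\ll|s_{e_2}|\ll\cdots$, and take the constant term. This is the mean value of $G/Q$ on a small torus in that region. Let $\WW(G/Q)$ be its average over all orderings.

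\begin{lemma}\label{lem:W}
\begin{enumerate}
\item We have $\WW(G/Q)=(D_QG)(0)$, where $D_Q$ is a homogeneous differential operator of order $\deg Q$ with constant rational coefficients. If $Q=1$ then $D_Q=1$.
\item If $F_1,F_2$ depend on disjoint sets of variables, then $\WW(F_1F_2)=\WW(F_1)\WW(F_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each expansion of $1/Q$ has rational coefficients and is homogeneous of degree $-\deg Q$, which gives (1). For (2), the constant term factorises for each ordering, and every pair of orderings of the two sets is induced equally often.
\end{proof}

\subsection{Renormalised amplitudes}
Attach a variable $s_{ij}$ to each edge of $\Gamma$, and let $s_I$ be the sum of the $s_{ij}$ over the edges contained in $I$. For $f\in\Or_\Gamma$ put
\[
U_\Gamma(f)=f\prod_{\{i,j\}\in\Gamma}\|z_{ij}\|^{s_{ij}}\ .
\]
If all $\mathrm{Re}(s_{ij})$ are large, this is a tempered distribution on $\KK^S$ with respect to $\prod d\mu(z_i)$. It continues meromorphically in $s$ as a tempered distribution \cite{Be}. Blowing up the diagonals shows that its only poles near $s=0$ lie on the hyperplanes $s_I=0$, where $I$ contains an edge. We define
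\[
R_\Gamma(f)=\WW\big(U_\Gamma(f)\big)\ .
\]
Let $E=\sum z_i\,\partial/\partial z_i$ and let $\bar E$ be its conjugate. Both are derivations of $\Or_\Gamma$.

\begin{lemma}\label{lem:R}
The distribution $R_\Gamma(f)$ is a translation invariant extension of $f$, compatible with relabelling. It has the following properties.
\begin{enumerate}
\item $R_\Gamma$ is linear over the polynomials in the $z_{ij},\bar z_{ij}$.
\item Let $S=A\sqcup B$, and write a monomial as $f=f_Af_Bh$, where $h$ collects the generators with one index in each part. On the open set $\Omega_{A,B}$ where $z_i\neq z_j$ for all $i\in A$, $j\in B$,
\[
R_\Gamma(f)=\big(R_{\Gamma_A}(f_A)\otimes R_{\Gamma_B}(f_B)\big)\,h\ .
\]
\item We have $ER_\Gamma(f)-R_\Gamma(Ef)=\WW(s_S\,U_\Gamma(f))$, and likewise for $\bar E$.
\item If $f$ has degree $(p,q)$, then $R_\Gamma(f)$ is annihilated by a power of $E-p$ and by a power of $\bar E-q$.
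\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (1) are inherited from $U_\Gamma$. On $\Omega_{A,B}$, the distribution $U_\Gamma(f)$ is the product of $U_{\Gamma_A}(f_A)$, $U_{\Gamma_B}(f_B)$ and a smooth function which is holomorphic in the remaining $s_{ij}$. Lemma \ref{lem:W} gives (2). Part (3) follows from
\[
EU_\Gamma(f)=U_\Gamma(Ef)+s_S\,U_\Gamma(f)\ .
\]
So does (4), since $E-p$ acts nilpotently on $f$, and $\WW(s_S^kG/Q)=0$ for $k>\deg Q$.
\end{proof}

These are the Euclidean Epstein--Glaser conditions for a renormalisation scheme.

\subsection{Residues}
The anomaly in Lemma \ref{lem:R}(3) is a sum of local terms.

\begin{proposition}\label{prop:RG}
There are unique $\QQ$-linear maps $\res_\Gamma:\Or_\Gamma\to\CC$, for graphs with at least two vertices, which vanish outside the critical degree and satisfy
\begin{equation}\label{RG}
\WW\big(s_S\langle U_\Gamma(f),\varphi\rangle\big)=\sum_{\substack{I\subset S\\|I|\geq2}}\ \sum_{\kappa,\lambda}\res_{\Gamma_I}(f_I\,u^{\kappa+\lambda})\ \WW\langle U_{\Gamma/I}(g_{I,\kappa}),\varphi_{I,\lambda}\rangle
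\end{equation}
for all monomials $f$ and all $\varphi\in C_c^\infty(\KK^S)$.
\end{proposition}

The inner sum is finite because of the condition on the degree. We write $\res$ when the graph is understood.

\begin{proof}
Suppose that the residues of all smaller graphs are defined. Let $T(f)$ be the distribution given by the left-hand side of \eqref{RG} minus the terms with $I\neq S$. By \S\ref{sect:exp} and Lemma \ref{lem:R}, it is translation invariant, and $T$ is linear over polynomials.

We claim that $T(f)$ vanishes on each $\Omega_{A,B}$. By Lemma \ref{lem:R}(2),(3) and the Leibniz rule, the left-hand side restricts there to
\[
\Big(\WW\big(s_AU_{\Gamma_A}(f_A)\big)\otimes R_{\Gamma_B}(f_B)+R_{\Gamma_A}(f_A)\otimes\WW\big(s_BU_{\Gamma_B}(f_B)\big)\Big)\,h\ .
\]
Let $\varphi$ have support in $\Omega_{A,B}$. If $I$ meets both $A$ and $B$, all $\varphi_{I,\lambda}$ vanish. If $I\subset A$, they are supported in $\Omega_{A/I,B}$, where $R_{\Gamma/I}$ factorises. Since Taylor expansion is multiplicative, \eqref{RG} for $\Gamma_A$ shows that the terms with $I\subset A$ add up to the first summand above. Those with $I\subset B$ give the second. This proves the claim.

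The sets $\Omega_{A,B}$ cover the complement of the small diagonal, so there is a finite expansion
\[
\langle T(f),\varphi\rangle=\sum_\lambda c_\lambda(f)\int_\KK\varphi_{S,\lambda}\,d\mu(w)
\]
with unique constants $c_\lambda(f)$. Linearity over polynomials gives $c_\lambda(f)=c_0(fu^\lambda)$. Thus \eqref{RG} holds precisely when $\res_\Gamma=c_0$.

Finally, let $f$ have degree $(p,q)$. Each term of $T(f)$ is annihilated by powers of $E-p$ and $\bar E-q$. For the left-hand side this is Lemma \ref{lem:R}(4). The other terms are multiples of $R_{\Gamma/I}(g_{I,\kappa})\otimes\partial_u^\lambda\delta(u)$ with $f_Iu^{\kappa+\lambda}$ critical, so that $\partial_u^\lambda\delta(u)$ has the same degree as $f_Iu^\kappa$, and the lemma applies again. The delta function of the small diagonal has critical degree. Hence $c_0(f)=0$ unless $(p,q)$ is critical.
\end{proof}

If no edge joins $A$ to $B$, the factorisation holds everywhere, and the same induction shows that $\res_\Gamma=0$. Only connected graphs have residues.

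\begin{example}\label{ex:primitive}
Suppose that $f^\KK$ is exactly homogeneous of critical degree, and that for every $I\neq S$ its expansion has only terms whose total degree in $u$ exceeds the critical one for $I$. Then only $I=S$ contributes to \eqref{RG}. Scaling out $z_{n1}$ produces a simple pole at $s_S=0$, and one finds the convergent integral
\[
\res(f^\KK)=\int f^\KK\big|_{z_1=0,\,z_n=1}\ d\mu(z_2)\cdots d\mu(z_{n-1})\ .
\]
The integrals \eqref{introreal} and \eqref{introcomplex} are of this type. So are those given by
\[
f=\frac1{z_{n1}}\prod_{i=2}^{n-1}\frac1{z_i-z_{e_i}}\ ,\qquad e_i\in\{1,n\}\ ,\quad e_2=n\ ,\quad e_{n-1}=1\ .
\]
Up to sign, $\res(f^\RR)$ is then an arbitrary multiple zeta value of weight $n-2$, and $\res(f^\CC)$ is its single-valued version \cite{BD1}. Residues without subdivergences do not depend on the scheme \cite{NST}, so no scheme can give a smaller ring of residues than $\Zsv$.
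\end{example}

\section{Koba--Nielsen integrals}\label{sect:KN}

\subsection{Meromorphic continuation}
Let $S=\{1,\dots,n\}$. Let $\MM=\MM_{0,n+3}$ be the moduli space of distinct points $z_1,\dots,z_n,0,1,\infty$ on the projective line, and $\Mbar$ its Deligne--Mumford compactification. For the moment we use a variable $s_{ij}$ for every pair, and put
\[
J=\prod_{i<j}\|z_{ij}\|^{s_{ij}}\prod_i\|z_i\|^{a_i}\|1-z_i\|^{b_i}\ .
\]
The boundary of $\Mbar$ has normal crossings. Along a component $D$, a set $I$ of the $z_i$ collide with each other, or with $0$, $1$ or $\infty$. The order $\sigma_D$ of $J$ along $D$ is respectively
\begin{equation}\label{orders}
s_I\ ,\qquad s_I+a_I\ ,\qquad s_I+b_I\ ,\qquad s_{S\setminus I}-s_S-a_I-b_I\ ,
\end{equation}
where $a_I=\sum_{i\in I}a_i$ and $b_I=\sum_{i\in I}b_i$. None of these linear forms is zero.

Let $\BB_\Gamma$ be the algebra generated by $\Or_\Gamma$ and the functions $z_i^{\pm1}$, $\bar z_i$, $(1-z_i)^{-1}$, $\theta(z_i)$, $\theta(1-z_i)$. Let $F$ be a linear combination of elements of $\BB_\Gamma$ whose coefficients are smooth functions on $\Mbar(\KK)$. We wish to define
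\[
\II(F)=\int_{\KK^S}F\,J\,\prod d\mu(z_i)\ ,
\]
although the integral may converge for no value of the parameters.

Let $\rho_D$ be a function on $\Mbar(\KK)$ which is locally $\|y\|$ times a smooth positive function, where $y$ is an equation of $D$. Insert the factor $\prod_D\rho_D^{\tau_D}$. The integral then converges for large $\mathrm{Re}(\tau_D)$. Taylor expansion in normal crossing coordinates shows that it continues meromorphically, with poles only where some $\sigma_D+\tau_D$ is an integer. We define $\II(F)$ by setting $\tau=0$. It is meromorphic in $(s,a,b)$ with poles on the hyperplanes $\sigma_D\in\ZZ$, and equals the ordinary integral on any open set where that converges absolutely. It satisfies
\begin{equation}\label{logs}
\II(\ell_{ij}F)=\frac{\partial}{\partial s_{ij}}\,\II(F)\ .
\end{equation}
Total derivatives integrate to zero. Indeed, Stokes' theorem applies for large $\mathrm{Re}(\tau_D)$, and the terms in which $\rho_D$ is differentiated carry a factor $\tau_D$.

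If $I$ contains no edge of $\Gamma$, the integrand is integrable along the corresponding divisor for small $s_I$, and $\II(F)$ has no pole on $s_I=0$. We may therefore set $s_{ij}=0$ for all non-adjacent pairs. We call the result $\II_\Gamma(F)$.

\subsection{Weights}
Let $\GG\subset\RR^2$ be the image of $(\per,\sv):\HH\to\RR^2$, filtered by the images $\GG_{\leq k}$ of $\HH_{\leq k}$. The first part of Theorem \ref{thmC} says that a pair of residues lies in $\GG_{\leq n+m-2}$. Working in $\GG$ lets us use identities between numbers without lifting them to $\HH$. Let $\Lambda$ denote either $\Zsv\subset\CC$ or $\GG\subset\CC^2$, and let $\CC^r$ be the ambient space.

\begin{definition}
A $\CC^r$-valued meromorphic germ $F$ at the origin has \emph{weight $\leq k$ over $\Lambda$} if there is a non-zero homogeneous polynomial $Q$ over $\QQ$ such that $QF$ is holomorphic and its Taylor coefficients of degree $d$ lie in $\Lambda_{\leq k+d-\deg Q}$ for all $d$.
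\end{definition}

\begin{lemma}\label{lem:weights}
The germs of weight $\leq k$ form a $\QQ$-vector space. Let $F$ be one of them.
\begin{enumerate}
\item The defining condition holds for every non-zero homogeneous $Q$ over $\QQ$ such that $QF$ is holomorphic. In particular, if $F$ is holomorphic then $F(0)\in\Lambda_{\leq k}$.
\item The product of $F$ with a rational function over $\QQ$ has weight $\leq k$ if that function is regular at the origin, and weight $\leq k-e$ if it is homogeneous of degree $e$. The product with an element of $\Lambda_{\leq j}$ has weight $\leq k+j$. A partial derivative of $F$ has weight $\leq k+1$.
\item A linear substitution over $\QQ$ preserves the bound, provided that some $Q$ as in \textup{(1)} remains non-zero.
\item Suppose that the variables are split as $(s,t)$ and that the poles of $F$ lie on rational hyperplanes. Then $\WW(F)$, taken in $s$ for generic $t$, has weight $\leq k$.
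\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $Q$ satisfies the condition and $Q'F$ is holomorphic. Compare homogeneous components in $Q\cdot(Q'F)=Q'\cdot(QF)$. The assertion follows because multiplication by $Q$ is injective on polynomials with coefficients in the $\QQ$-vector space $\CC^r/\Lambda_{\leq j}$. Closure under sums and parts (2) and (3) follow from the definition and (1).

For (4), write $F=G/(QP)$, where $Q(s)$ and $P(s,t)$ are products of rational linear forms and $P(0,t)\not\equiv0$. By Lemma \ref{lem:W}, $\WW(F)$ is the restriction of $D_Q(QF)$ to $s=0$. This germ has weight $\leq k$ by (2), and its denominator is a power of $P$, so (3) applies.
\end{proof}

\subsection{Logarithmic forms}
Put
\[
\Theta=\theta(z_1)\,\theta(z_{21})\cdots\theta(z_{n,n-1})\,\theta(1-z_n)\ .
\]
For $\KK=\RR$ this is the indicator function of the standard simplex. For $\KK=\CC$ it is the conjugate of the coefficient of the form
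\[
\nu=\frac{dz_1\wedge\cdots\wedge dz_n}{z_1\,z_{21}\cdots z_{n,n-1}\,(1-z_n)}\ .
\]

\begin{theorem}[Brown--Dupont {\cite[Theorems 1.2, 1.3 and \S5]{BD2}}]\label{thm:BD}
Let $h\,dz_1\wedge\cdots\wedge dz_n$ be a regular form on $\MM$, defined over $\QQ$, with logarithmic poles on $\Mbar$. Then $\II^\RR(h\Theta)$ and $\II^\CC(h\Theta)$ are the images under $\per$ and $\sv$ of one Laurent series, in a rational system of linear coordinates on the space of $(s,a,b)$. Its coefficients of degree $d$ are elements of $\HH$ of weight $n+d$.
\end{theorem}

Our complex integral differs from theirs by the change of variables $z\mapsto\bar z$. The theorem implies that the pair of integrals has weight $\leq n$ over $\GG$.

\subsection{Poles of higher order}
Let $A$ be the ring of rational functions of $(s,a,b)$ over $\QQ$ which are regular at the origin, and let
\[
\nabla=d+\Big(\sum s_{ij}\,d\log z_{ij}+\sum a_i\,d\log z_i+\sum b_i\,d\log(1-z_i)\Big)\wedge\ .
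\]

\begin{lemma}\label{lem:reduction}
Every regular $n$-form on $\MM$ over $\QQ$ is an $A$-linear combination of global logarithmic forms, modulo the image under $\nabla$ of the regular $(n-1)$-forms with coefficients in $A$.
\end{lemma}

\begin{proof}
We run the argument of \cite{De,ESV} over $A$. For an effective boundary divisor $B$, consider the complex $\Omega^\bullet_{\Mbar}(\log)(B)\otimes A$ with differential $\nabla$. Raise the multiplicity of a component $D=\{y=0\}$ from $j-1$ to $j\geq1$. On the quotient complex, contraction with $y\,\partial/\partial y$ is a local homotopy between zero and multiplication by $\sigma_D-j$, which is a unit of $A$. The quotient is therefore acyclic. Passing to the limit over $B$, and using that $\MM$ is affine, we see that the logarithmic complex computes the cohomology of regular forms on $\MM$. The sheaves $\Omega^p_{\Mbar}(\log)$ have no higher cohomology \cite{ESV}, so every class is represented by a global section.
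\end{proof}

We call an element of $\BB_\Gamma$ \emph{chiral} if it is written without $\theta$ and without conjugate variables. It then makes sense for both fields.

\begin{proposition}\label{prop:KN}
Let $\Gamma$ have $n$ vertices, and let $F$ and $h$ be elements of $\BB_\Gamma$ of degree at most $m$ in the logarithms.
\begin{enumerate}
\item If $\Gamma$ is ordered and $h$ is chiral, then $\big(\II^\RR_\Gamma(h\Theta),\II^\CC_\Gamma(h\Theta)\big)$ has weight $\leq n+m$ over $\GG$.
\item If $\KK=\CC$, then $\II_\Gamma(F)$ has weight $\leq n+m$ over $\Zsv$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weights}(2),(3) and \eqref{logs}, we may assume that $\Gamma$ is complete and $m=0$. By \eqref{rules}, a $\nabla$-exact form multiplied by $J\Theta$ is a total derivative, for either field. Lemma \ref{lem:reduction} therefore expresses both integrals in (1) through those of Theorem \ref{thm:BD}, with the same coefficients in $A$. This proves (1).

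For (2), we may take $F=h(z)h'(\bar z)$ with $h,h'$ regular on $\MM$. Apply Lemma \ref{lem:reduction} in the variables $z$ and then in the variables $\bar z$. This reduces us to the case where both $h$ and $h'$ define logarithmic forms. The logarithmic $n$-forms are spanned over $\QQ$ by the images of $\nu$ under permutations of the $n+3$ marked points \cite[\S2]{BCS}. Such a permutation is an automorphism of $\Mbar$ over $\QQ$, and changes $J$ by an invertible integral substitution in $(s,a,b)$. After this change of variables we are again in the situation of Theorem \ref{thm:BD}.
\end{proof}

\section{Motivic residues}\label{sect:res}

\subsection{A special test function}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$, with $n\geq2$, and put
\begin{equation}\label{phi}
\varphi=\frac{\theta(z_1)\,\theta(1-z_n)}{z_1\,(1-z_n)}\ \prod_i\|z_i\|^{a_i}\|1-z_i\|^{b_i}\ .
\end{equation}
Each $\varphi_{I,\lambda}$ is an element of $\BB_{\Gamma/I}[a,b]$ without logarithms, times the analogous product of powers for $\Gamma/I$, in which $w$ has the exponents $a_I,b_I$. All the pairings in \eqref{RG} therefore have a meaning as integrals $\II_\Gamma$ or $\II_{\Gamma/I}$. For generic $(a,b)$ their only poles near $s=0$ are of the first type in \eqref{orders}, so $\WW$ can be applied to them.

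\begin{lemma}\label{lem:phi}
With this interpretation, \eqref{RG} holds for the function \eqref{phi}, as an identity between meromorphic functions of $(a,b)$.
\end{lemma}

\begin{proof}
Only finitely many families of tempered distributions occur in \eqref{RG}. For each, fix a compact ball in its variables $s$ which contains a neighbourhood of the origin and meets the domain of convergence. After clearing denominators, the Banach--Steinhaus theorem bounds each family on its ball by a single Schwartz seminorm. Hence there is an $N$ such that all the pairings, and the identity \eqref{RG}, extend by continuity to functions of class $C^N$ whose derivatives of order at most $N$ are $O(|z|^{-N})$.

Choose $\eta\in C_c^\infty(\KK)$ equal to $1$ near $0$ and $1$. For $T\subset S$ put
\[
\varphi^T=\varphi\ \prod_{i\notin T}\eta(z_i)\ \prod_{i\in T}\big(1-\eta(z_i)\big)\ .
\]
This function belongs to the class above when $\mathrm{Re}(a_i)$ and $\mathrm{Re}(b_i)$ are large and positive for $i\notin T$, and large and negative for $i\in T$. For such $(a,b)$, each pairing agrees with the corresponding integral of \S\ref{sect:KN} where $\mathrm{Re}(s_{ij})$ is large, and hence on the whole ball. So \eqref{RG} holds for $\varphi^T$ on a non-empty open set of $(a,b)$.

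Both sides are meromorphic for all $(a,b)$, by Lemma \ref{lem:W}(1) and because the cut-off functions are smooth on the compactified moduli spaces. The identity for $\varphi^T$ therefore holds everywhere. Now sum over $T$.
\end{proof}

Let $f$ be critical. The term $I=S$ of \eqref{RG} is then $\res(f)\,B^\KK(a_S,b_S)$, where
\[
B^\RR(a,b)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\ ,\qquad B^\CC(a,b)=\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}
\]
are the real and complex beta integrals. All we use is that
\begin{equation}\label{unit}
\frac{ab}{a+b}\,B^\KK(a,b)\quad\text{is holomorphic at the origin, with value }1\ .
\end{equation}

\subsection{Residues in the plane}

\begin{theorem}\label{thm:closed}
Let $\KK=\CC$. If $f\in\Or_\Gamma$ has $n$ vertices and degree at most $m$ in the logarithms, then $\res(f)\in\Zsv_{\leq n+m-2}$.
\end{theorem}

\begin{proof}
We use induction on $n$, and may assume that $f$ is a critical monomial. Apply Lemma \ref{lem:phi}. By Proposition \ref{prop:KN}(2) and Lemma \ref{lem:weights}, the left-hand side of \eqref{RG} has weight $\leq n+m-1$, since the factor $s_S$ lowers the weight by one.

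Consider a term with $I\neq S$, and let $m_I$ be the degree of $f_I$ in the logarithms. Its residue lies in $\Zsv_{\leq|I|+m_I-2}$ by induction. Its other factor is an integral for a graph with $n-|I|+1$ vertices, and has weight $\leq(n-|I|+1)+(m-m_I)$. The product again has weight $\leq n+m-1$. For $n=2$ there are no such terms.

It follows that $\res(f)B^\CC(a_S,b_S)$ has weight $\leq n+m-1$. Multiply it by $a_Sb_S/(a_S+b_S)$. By \eqref{unit}, we obtain a holomorphic germ of weight $\leq n+m-2$ whose value at the origin is $\res(f)$. Lemma \ref{lem:weights}(1) concludes the proof.
\end{proof}

\subsection{Comparison with the line}

\begin{theorem}\label{thm:pair}
If $f$ is a chiral amplitude with $n$ vertices and of degree at most $m$ in the logarithms, then $\big(\res(f^\RR),\res(f^\CC)\big)\in\GG_{\leq n+m-2}$.
\end{theorem}

\begin{proof}
We may assume that $f$ is a monomial of degree $1-n$, since otherwise both residues vanish. We first show that the equations \eqref{RG} for $f^\RR$ and $f^\CC$, with the test function \eqref{phi}, agree term by term.

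Suppose that $I$ is not an interval. For $\KK=\CC$, fewer than $|I|-1$ of the factors $\theta(z_{i+1,i})$ have both indices in $I$. The antiholomorphic degree of $(f^\CC)_I\,u^{\kappa+\lambda}$ thus exceeds $1-|I|$, and its residue is zero. For $\KK=\RR$, take $j\notin I$ between two elements of $I$. At $u=0$, the step functions which are not internal to $I$ impose $w<z_j<w$, so all the Taylor coefficients vanish. In both cases $I$ does not contribute.

Suppose that $I$ is an interval. Then $\Gamma_I$ and $\Gamma/I$ are ordered, and $(f^\KK)_I=(f_I)^\KK$. For $\KK=\CC$ its antiholomorphic degree is already critical, so only holomorphic monomials $u^{\kappa+\lambda}$ contribute. For both fields, the relevant Taylor coefficients are therefore computed by the same rules \eqref{rules}. In particular the remaining factors $\theta$, including those of $\varphi$, are simply evaluated at $u=0$, where their product is the function $\Theta$ of $\Gamma/I$.

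Thus \eqref{RG} takes the form
\[
\WW\big(s_S\,\II^\KK_\Gamma(h\Theta)\big)=\res(f^\KK)\,B^\KK(a_S,b_S)+\sum_j c_j\,\res(f_j^\KK)\ \WW\big(\II^\KK_{\Gamma/I_j}(h_j\Theta)\big)\ .
\]
Here $h=f/(z_1(1-z_n))$, the $I_j$ are proper intervals, the $f_j$ and $h_j$ are chiral, and $c_j\in\QQ[a,b]$. None of these data depends on $\KK$, and the degrees of $f_j$ and $h_j$ in the logarithms add up to at most $m$. Regard the two equations as one equation with values in $\CC^2$. The induction of Theorem \ref{thm:closed} now applies over $\GG$, with Proposition \ref{prop:KN}(1) in place of Proposition \ref{prop:KN}(2).
\end{proof}

\section{Beta functions}\label{sect:beta}

\subsection{The renormalisation group equation}
Fix finitely many free fields in the plane: bosons $X$, and fermions $\psi$ and $\chi$ of the two chiralities. We normalise their propagators to be rational multiples of $\alpha'\ell_{ij}$, $1/z_{ij}$ and $1/\bar z_{ij}$ respectively, where $\alpha'$ is a formal parameter. A \emph{local field} is a polynomial in the fermions and in the derivatives of all the fields, whose coefficients are smooth functions of $X$. An \emph{interaction} $V$ is a finite sum of even local fields multiplied by coupling functions in $C_c^\infty(\CC)$.

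Wick's theorem writes the product of normal-ordered interactions at distinct points as
\[
V(z_1)\cdots V(z_n)=\sum_\gamma f_\gamma\,\Phi_\gamma\ .
\]
The sum runs over the patterns of contractions between distinct vertices, and is finite at each order in $\alpha'$. The product $f_\gamma$ of differentiated propagators is an amplitude for the graph in which two vertices are adjacent when some contraction joins them. The factor $\Phi_\gamma$ collects the couplings, the powers of $\alpha'$ and the uncontracted fields. On smooth background fields it is a test function. The renormalised exponential of $\int V\,d\mu$ is
\[
\mathcal S_t(V)=\sum_{n\geq0}\frac1{n!}\sum_\gamma\WW\big(e^{ts_S}\langle U(f_\gamma),\Phi_\gamma\rangle\big)\ ,
\]
where $t$ measures the scale: it replaces $\|z_{ij}\|$ by $e^t\|z_{ij}\|$ in the regulator.

\begin{definition}
The \emph{beta function} is the formal series of interactions $\beta=\sum_{n\geq2}\beta_n$, with
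\begin{equation}\label{beta}
\beta_n(V)=\frac1{n!}\sum_{\gamma}\sum_\lambda\res(f_\gamma u^\lambda)\,(\Phi_\gamma)_{S,\lambda}\ .
\end{equation}
\end{definition}

\begin{proposition}
A change of scale is equivalent to a change of interaction:
\[
\frac d{dt}\,\mathcal S_t(V)\Big|_{t=0}=\frac d{d\varepsilon}\,\mathcal S_0\big(V+\varepsilon\beta(V)\big)\Big|_{\varepsilon=0}\ .
\]
\end{proposition}

\begin{proof}
Apply \eqref{RG} to each term. For a subset $I$ of size $k$, perform first the contractions inside $I$ and then the others. The latter commute with Taylor expansion in $u$, and produce the graph $\Gamma/I$. The contribution of $I$ is therefore the renormalised product of $k!\,\beta_k(V)$ with $n-k$ copies of $V$. There are $\binom nk$ such subsets, and the result follows.
\end{proof}

The running interaction thus satisfies $dV/dt=-\beta(V)$. Formula \eqref{beta} is local, so it makes sense for constant couplings. Its linearisation in the direction of other local fields gives their anomalous dimension matrices. If the scale in the bosonic propagator is changed at the same time, one adds the usual one-loop term, a rational multiple of $\alpha'\partial_X^2V$. This term is the same on the line and in the plane, and does not affect our statements.

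\begin{proof}[Proof of Theorem \ref{thmA}]
The assertion about residues is Theorem \ref{thm:closed}, and the one about beta functions follows from \eqref{beta}. For a four-fermion interaction there are no logarithms, and the $L$-loop term is $\beta_{L+1}$. Its weight is therefore at most $L-1$.
\end{proof}

For example, the beta function of any four-fermion model is rational through three loops, has coefficients in $\QQ+\QQ\,\zeta(3)$ through five loops, and is a polynomial in odd zeta values through eleven loops.

\subsection{Gauge fields}
Let $\mathcal V$ be an even matrix-valued local field built from $X$, $\psi$ and their holomorphic derivatives. The case considered in \cite{FFST} is, up to normalisation,
\[
\mathcal V=A_\mu(X)\,\partial X^\mu-\tfrac12F_{\mu\nu}(X)\,\psi^\mu\psi^\nu\ .
\]
We use the same formulae for the propagators of $X$ and $\psi$ on the line and in the plane. This accounts for the usual factor of four between the open and closed values of $\alpha'$. Consider the interaction
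\[
V=\chi^*\,\mathcal V\,\chi\ ,\qquad\text{with propagator}\qquad\langle\chi_a(z_i)\,\chi^*_b(z_j)\rangle=\delta_{ab}\,\theta(z_{ij})\ .
\]
Its \emph{single-trace} terms are those in which the $\chi$-propagators form one open chain through all the vertices. Up to the $n!$ relabellings, they add up to
\begin{equation}\label{chain}
\chi^*(z_n)\,\mathcal V(z_n)\cdots\mathcal V(z_1)\,\chi(z_1)\ \theta(z_{n,n-1})\cdots\theta(z_{21})\ .
\end{equation}

For $\KK=\RR$ these are the terms of the path-ordered exponential of $\mathcal V$, with $\chi^*$ and $\chi$ marking its two ends. Their contribution to \eqref{beta} is the open string beta function $\beta^{\mathrm{open}}$.

For $\KK=\CC$, the interaction $V$ is that of the heterotic sigma model. Real fermions with $V=\frac12\chi^T\mathcal V\chi$ and $\mathcal V$ antisymmetric give the same chains. The contribution of \eqref{chain} to \eqref{beta} is $\beta^{\mathrm{het}}$. Every other non-zero contribution contains a closed $\chi$-loop, and hence an additional trace, because a union of several open chains has antiholomorphic degree greater than $1-n$.

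\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thm:pair}, we can choose a preimage $\res^\mm(f)\in\HH_{\leq n+m-2}$ of each pair of residues. Expand \eqref{chain} by Wick's theorem in $X$ and $\psi$. By \eqref{rules}, the result is $\sum_\gamma f_\gamma^\KK\,\Phi_\gamma$, with the same chiral amplitudes $f_\gamma$ and the same expressions $\Phi_\gamma$ for both fields. Since $f_\gamma^\CC$ has critical antiholomorphic degree, only holomorphic monomials $u^\lambda$ contribute to \eqref{beta}. Summing over these, put
\[
\beta^\mm=\sum_{n\geq2}\sum_\gamma\sum_\lambda\res^\mm(f_\gamma u^\lambda)\,(\Phi_\gamma)_{S,\lambda}\ .
\]
Then $\per\beta^\mm=\beta^{\mathrm{open}}$ and $\sv\beta^\mm=\beta^{\mathrm{het}}$, term by term.
\end{proof}

\begin{remark}
The proof does not depend on the shape of the vertices, so it applies equally to the graphs of the covariant background field expansion in \cite{FFST}. The scheme respects every symmetry which acts linearly on the free fields and preserves their propagators. We do not claim that it satisfies the nonlinear Ward identities of gauge invariance, target space covariance or supersymmetry. Restoring these may require finite counterterms, whose coefficients we have not studied.
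\end{remark}

\section{Two-point functions}\label{sect:two}

Let $\KK=\CC$, and let $\Gamma$ have two external vertices, at positions $z'$ and $z'+z$, and internal vertices $1,\dots,n$. Let $f\in\Or_\Gamma$ be a monomial of degree $(p,q)$ without logarithms. We call it \emph{infrared convergent} if, for every non-empty set $I$ of internal vertices, the factors of $f$ with at least one index in $I$ have total degree less than $-2|I|$. Let $\eta\in C_c^\infty(\CC)$ equal $1$ near the origin.

\begin{proposition}\label{prop:two}
If $f$ is infrared convergent, then as distributions on the set $z\neq0$,
\[
\lim_{L\to\infty}\int R_\Gamma(f)\prod_{i=1}^n\eta(z_i/L)\,d\mu(z_i)=z^{p+n}\,\bar z^{\,q+n}\sum_{k=0}^nc_k\log^k|z|^2\ ,\qquad c_k\in\Zsv_{\leq n-k}\ .
\]
\end{proposition}

\begin{proof}
Substitute $z_i=z'+zy_i$ in the same integral with $U_\Gamma(f)$ in place of $R_\Gamma(f)$. It becomes
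\[
z^{p+n}\,\bar z^{\,q+n}\,|z|^{2s_S}\ \II(F\eta_L)\ ,\qquad\eta_L=\prod_i\eta\big((z'+zy_i)/L\big)\ .
\]
Here $F$ is $f$ with its external vertices at $0$ and $1$. The variables of the edges which join $i$ to the external vertices play the roles of $a_i$ and $b_i$, and the variables of absent edges are zero.

Choose normal crossing coordinates $(v,v')$ on $\Mbar$, where the $v$ define the divisors on which some $y_i$ is infinite. Each $y_i$ is regular, or is a unit divided by a monomial in $v$. Hence all derivatives of $\eta_L$ in $v'$ and $\bar v'$ are bounded uniformly in $L$, locally uniformly in $(z',z)$. Away from those divisors, $\eta_L$ is eventually equal to $1$. For small $s$, infrared convergence makes the integral over $v$ absolutely convergent, and the continuation in the other exponents uses only finitely many derivatives in $v'$ and $\bar v'$. By dominated convergence, $\II(F\eta_L)$ tends to $\II(F)$ uniformly near $s=0$, after multiplication by a fixed product of forms $s_I$.

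We may therefore pass to the limit under $\WW$, and find $c_k=\WW(s_S^k\,\II(F))/k!$. The germ $\II(F)$ has weight $\leq n$ by Proposition \ref{prop:KN}(2) and Lemma \ref{lem:weights}(3). The other parts of that lemma give $c_k\in\Zsv_{\leq n-k}$, which is zero for $k>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $R_\Gamma$ factorises over connected components, the vacuum components cancel in the normalised two-point function. In any remaining graph, consider a non-empty set $I$ of internal vertices. Suppose that $e$ propagators have both ends in $I$, and $e'$ have exactly one. Then $e'>0$ and $2e+e'=4|I|$. Each propagator has total degree at most $-1$, so together they have degree at most $-e-e'=-2|I|-e'/2$. The graph is thus infrared convergent, and Proposition \ref{prop:two} applies. The exponents $p+n$ and $q+n$ are fixed by the conformal weights of the two external fields, so they are the same for all graphs.
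\end{proof}

\begin{remark}
Up to a monomial in the momentum $k$ and a rational function of $\varepsilon$, the Fourier transform of $z^p\bar z^q|z|^{2\varepsilon}$ with respect to $d\mu$ is
\[
\Big(\frac{|k|^2}4\Big)^{-\varepsilon}\,\frac{\Gamma(1+\varepsilon)}{\Gamma(1-\varepsilon)}=\Big(\frac{e^{2\gamma_E}|k|^2}4\Big)^{-\varepsilon}\exp\Big(-2\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\,\varepsilon^{2j+1}\Big)\ ,
\]
where $\gamma_E$ is Euler's constant. So the two-point functions also have coefficients in $\Zsv$ in momentum space, modulo contact terms, once $\gamma_E$ is absorbed into the scale.
\end{remark}

\end{document}
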